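\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\bl}{\hat{\mathbf l}}
\newcommand{\bd}{\hat{\mathbf d}}
\newcommand{\bw}{\mathbf w}
\newcommand{\bb}{\mathbf b}
\newcommand{\bk}{\mathbf k}
\newcommand{\bq}{\mathbf q}
\newcommand{\bj}{\mathbf j}
\newcommand{\be}{\mathbf e}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bxi}{\bm\xi}
\newcommand{\bze}{\bm\zeta}
\newcommand{\bPi}{\bm\Pi}
\newcommand{\bOm}{\bm\Omega}
\newcommand{\Me}{M_{\rm eff}^2}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Flow instability of arbitrary textures in $^3$He-A and the complete conversion of fermionic charge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf\boldmath
The quasiparticles of superfluid $^3$He-A are chiral fermions, and they see the texture of the order parameter as a gauge field. On this basis Krusius, Vachaspati and Volovik \cite{KVV} identified the counterflow instability of the liquid with the process in which an excess of right-handed electrons generates a hypermagnetic field in the early Universe \cite{JS}. Their argument concerns a small disturbance of a uniform state. It explains why the conversion of fermionic charge begins, but leaves open whether the growing texture can stop it. Here we derive, within the London theory, a condition that every smooth stable texture must satisfy, whatever its amplitude and three-dimensional shape, at any temperature and magnetic field. We apply it to a liquid which, like the cosmic plasma, exchanges no momentum with walls, and prove that in the relativistic limit $T\to0$ no texture can stop the conversion. A stable final state keeps at most the threshold charge set by the mass of the ``hyperphoton''. In zero magnetic field the surviving fractions of the fermionic charge and energy vanish at least as fast as $T^{2/3}$, up to logarithms.
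}

The strength of a primordial field depends on how much of the initial charge is used up. The nonlinear stage of the chiral instability has therefore been studied extensively for plasmas \cite{BFR,Hirono,Armstrong}. In $^3$He-A the rotating cryostat shows a sudden loss of most of the counterflow \cite{KVV,Ruutu}, but the theory of the analogy \cite{KVV,Volovik98,Volovik17} treats the instability only to second order in the gauge field.

The stability of uniform flow was settled in its basic form by Bhattacharyya, Ho and Mermin \cite{BHM} and by Cross and Liu \cite{CrossLiu}. Subsequent work dealt with helices \cite{Kleinert,LinLiu,Fetter} and dissipative soliton states \cite{Dow}. The closest study is that of Kopu, H\"anninen and Thuneberg \cite{Kopu}, who computed the critical velocities of uniform, helical and soliton textures depending on one coordinate. Two-dimensional vortex textures have been computed down to very low temperatures \cite{Rantanen}. Each of these works examines particular textures. We know of no earlier restriction on the charge that an arbitrary stable texture can hold.

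In the simplest cosmological model, with a uniform chemical potential $\mu_R$ and no fluid motion, such a restriction follows in two steps:

\noindent (i) The Maxwell, Chern-Simons and mass terms are quadratic in the vector potential. Their second variation does not depend on the field already present. Hence every configuration is unstable if $|\mu_R|$ exceeds the threshold $\mu_R^{cr}$ of the field-free state.

\noindent (ii) A process that starts from $\mu_R^0>\mu_R^{cr}$ can therefore reach a stable state only when the remaining fraction of the charge is at most $\mu_R^{cr}/\mu_R^0$.

In $^3$He-A the first step fails as it stands. The vector potential is proportional to the unit vector $\bl$, which also determines the effective metric and the local chemical potential. The energy is far from quadratic, and there are stable helices at driving velocities above the threshold of uniform flow \cite{Kopu}. We now formulate the problem for the liquid and then carry out both steps.

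The order parameter consists of an orthonormal triad $(\hat{\mathbf m},\hat{\mathbf n},\bl)$ and a unit spin vector $\bd$. We set $\hbar/2m=1$, so that $v_{si}=\hat{\mathbf m}\cdot\partial_i\hat{\mathbf n}$. In a static state the normal component moves rigidly, with angular velocity $\bOm$, which may be zero. We write $\bw=\mathbf v_s-\mathbf v_n$, with the sign opposite to that in \cite{KVV}, and
\begin{equation}
u=\bl\cdot\bw,\qquad S=\nabla\cdot\bl,\qquad \nabla\times\bl=\tau\bl+\bb,\qquad \bb\perp\bl .
\end{equation}
The subscripts $\parallel$ and $\perp$ refer to the local direction of $\bl$. The chemical potential is $\mu_R=-p_Fu$. The quantities $S$, $\tau$ and $\bb$ are the splay, twist and bend, and the bend is the part of the hypermagnetic field that enters the Maxwell energy of \cite{KVV}. The London free energy density is \cite{Cross,VW,Kopu}
\begin{align}
2f&=\rho_\perp w^2-\rho_0u^2+2C\,\bw\cdot\nabla\times\bl-2C_0u\tau+K_sS^2+K_t\tau^2+K_bb^2+2U,\label{f}\\
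2U&=g_d[1-(\bl\cdot\bd)^2]+g_h(\bd\cdot\mathbf H)^2+K_6|\nabla\bd|^2+(K_5-K_6)|(\bl\cdot\nabla)\bd|^2 .\label{U}
\end{align}
Here $\rho_\perp$ and $\rho_\parallel=\rho_\perp-\rho_0$ are the superfluid densities. The normal densities are $\rho_{n\perp}=\rho-\rho_\perp$ and $\rho_{n\parallel}=\rho-\rho_\parallel$.

By a texture we mean any smooth configuration of the unbounded liquid with bounded $\bw$, $\nabla\bl$ and $\nabla\bd$. This includes helices, solitons, and lattices or tangles of continuous vortices. A texture is \emph{stable} if it is a stationary point of the free energy and the second variation is nonnegative for all perturbations confined to a bounded region. Brackets denote the volume average over a sequence of growing cubes, chosen so that the averages converge, and $\|A\|=\av{|A|^2}^{1/2}$. As in \cite{KVV}, the fermionic charge is measured by the quasiparticle momentum. This momentum and the energy of the chiral fermions are
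\begin{equation}
\mathbf P=-\av{\rho_{n\parallel}u\,\bl+\rho_{n\perp}\bw_\perp},\qquad \epsilon_R=\tfrac12\rho_{n\parallel}\|u\|^2 .\label{P}
\end{equation}

\medskip
\noindent (i) Our first result is that \emph{every stable texture satisfies}
\begin{equation}
\av{K_bk_\parallel^2+\tfrac12(K_s+K_t)k_\perp^2-\bk\cdot\bPi+\Me}\ge0\label{crit}
\end{equation}
\emph{for every constant vector $\bk$}, where
\begin{align}
\bPi&=(\rho_\parallel+2C_0)u\,\bl+(\rho_\perp-C_0)\bw_\perp+(2K_b-3K_t+K_s-2C_0)\tau\bl,\label{Pi}\\
\Me&=\tfrac12\Delta_lU+\rho_0(u^2-\tfrac12w_\perp^2)+(3C_0-2\rho_0)u\tau+2(C+C_0-\rho_0)\bOm\cdot\bl\nonumber\\
&\quad+\tfrac12(\rho_\perp+K_b-\tfrac32K_s+\tfrac12K_t)S^2+\tfrac12(\rho_\perp-2C_0+K_b-\tfrac32K_t+\tfrac12K_s)\tau^2\nonumber\\
&\quad+\tfrac12(\rho_\parallel+2C_0-2K_b+K_s+K_t)b^2 .\label{Me}
\end{align}
The operator $\Delta_l$ is the Laplacian on the sphere of directions $\bl$, taken with the field $\bd$ fixed. From eq.~(\ref{U}),
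\begin{equation}
\tfrac12\Delta_lU=\tfrac12g_d[3(\bl\cdot\bd)^2-1]+\tfrac12(K_6-K_5)\left[3|(\bl\cdot\nabla)\bd|^2-|\nabla\bd|^2\right]\le g_d+|K_6-K_5|\,|\nabla\bd|^2 .\label{lapU}
\end{equation}
With $K=\max\{K_b,(K_s+K_t)/2\}$, the choice $\bk=\av\bPi/2K$ gives
\begin{equation}
|\av\bPi|^2\le4K\av\Me .\label{crit2}
\end{equation}
For the uniform state $\bl\parallel\bd\parallel\bw$, eq.~(\ref{crit}) becomes $(\rho_\parallel+2C_0)^2w^2\le4K_b(g_d+\rho_0w^2)$. This is the criterion of \cite{BHM,CrossLiu} with a mass term added. At low temperature $\rho_\parallel+2C_0\to3\rho$, which reproduces the Chern-Simons coefficient of \cite{KVV}, including its factor $3/2$.

To prove eq.~(\ref{crit}) we need a helical wave that can be placed on any background. No single wave will do, since a continuous tangent vector field on the sphere must vanish somewhere. We use instead the six fields
\begin{equation}
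\bxi=[\be-(\be\cdot\bl)\bl]\cos\psi-(\bl\times\be)\sin\psi,\qquad \psi=\bk\cdot\mathbf r+\alpha,\label{trial}
\end{equation}
with $\be=\hat{\mathbf x},\hat{\mathbf y},\hat{\mathbf z}$ and $\alpha=0,\pi/2$. Summing second variations over conformal vector fields of a sphere is a method of Lawson and Simons \cite{LS}, adapted to harmonic maps by Xin and Leung \cite{XinLeung}. Here the running phase $\psi$ gives the fields a common helicity about the local $\bl$, so that their anomalous terms add.

We rotate the triad by the rotation vector $\lambda\,\bl\times\bxi$ and leave $\bd$ unchanged. Since $\hat{\mathbf m}\cdot\partial_\lambda\hat{\mathbf n}=0$, the definition of $\mathbf v_s$ gives
\begin{equation}
\bl_\lambda=\bl\cos\lambda|\bxi|+\frac{\bxi}{|\bxi|}\sin\lambda|\bxi|,\qquad
\partial_\lambda w_i=\bl_\lambda\cdot(\partial_\lambda\bl_\lambda\times\partial_i\bl_\lambda)=(\bl\times\bxi)\cdot\partial_i\bl_\lambda .\label{path}
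\end{equation}
Let $\{A\}$ be the coefficient of $\lambda^2$ in a quantity $A$, summed over the six fields with weight $1/2$. Each coefficient is a quadratic form in $\be$. The sum may therefore be evaluated at each point in whichever orthonormal basis is convenient. We take two vectors $\be\perp\bl$ and the vector $\be=\bl$.

For $\be\perp\bl$, the vectors $\bxi$, $\bze=\bl\times\bxi$ and $\bl$ are orthonormal at the point considered, and we use them as axes $1,2,3$. Put $X_i=\bxi\cdot\partial_i\bl$ and $Y_i=\bze\cdot\partial_i\bl$. Then $S=X_1+Y_2$, $\tau=Y_1-X_2$ and $\bb=(-Y_3,X_3,0)$. Differentiation of eq.~(\ref{trial}) gives
\begin{equation}
\partial_i\bxi=-k_i\bze-X_i\bl .\label{dxi}
\end{equation}
With $\bxi_\lambda=\bxi\cos\lambda-\bl\sin\lambda$, eq.~(\ref{path}) yields
\begin{equation}
\partial_i\bl_\lambda=X_i\bxi_\lambda+Y_{\lambda i}\bze,\qquad \bY_\lambda=\bY\cos\lambda-\bk\sin\lambda,\qquad \bw_\lambda=\bw+\bY\sin\lambda-\bk(1-\cos\lambda).
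\end{equation}
Thus $S_\lambda=\bxi_\lambda\cdot\bX+\bze\cdot\bY_\lambda$, $\tau_\lambda=\bxi_\lambda\cdot\bY_\lambda-\bze\cdot\bX$ and $b_\lambda^2=(\bl_\lambda\cdot\bX)^2+(\bl_\lambda\cdot\bY_\lambda)^2$. To second order,
\begin{align}
S_\lambda&=S-\lambda(b_2+k_2)-\tfrac12\lambda^2S,&
\tau_\lambda&=\tau+\lambda(b_1-k_1)+\lambda^2(k_3-Y_1),\nonumber\\
\bl_\lambda\cdot\bX&=b_2+\lambda X_1-\tfrac12\lambda^2b_2,&
\bl_\lambda\cdot\bY_\lambda&=-b_1+\lambda(Y_1-k_3)+\lambda^2(b_1-k_1),\nonumber\\
w_\lambda^2&=w^2+2\lambda\,\bw\cdot\bY+\lambda^2(Y^2-\bk\cdot\bw),&
u_\lambda&=u+\lambda(w_1-b_1)+\lambda^2[Y_1-\tfrac12(u+k_3)].\label{exp}
\end{align}
The other vector $\be\perp\bl$ replaces $(\bxi,\bze)$ by $(\bze,-\bxi)$. In the sum over the pair, $Y_1$ becomes $\tau$, and a product such as $b_1k_1$ or $b_2k_2$ becomes $\bb\cdot\bk$. Also $X_1^2+Y_1^2$ becomes $a^2\equiv|\nabla\bl|^2-b^2$, and $Y^2$ becomes $a^2+b^2$. The result is the same for both values of $\alpha$.

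For $\be=\bl$ we have $\bxi=0$ at the point, and $\partial_i\bxi=-\partial_i\bl\cos\psi+\bl\times\partial_i\bl\sin\psi$. Then $\bl$ and $\bw$ do not change, and $\nabla\bl$ changes linearly in $\lambda$. This adds $(S^2+\tau^2)/2$ to each of $\{S^2\}$ and $\{\tau^2\}$, and $b^2$ to $\{b^2\}$. Altogether $\{2U\}=\Delta_lU$ and
\begin{align}
\{S^2\}&=(\bb+\bk_\perp)^2-\tfrac32S^2+\tfrac12\tau^2,\nonumber\\
\{\tau^2\}&=(\bb-\bk_\perp)^2+4k_\parallel\tau-\tfrac32\tau^2+\tfrac12S^2,\nonumber\\
\{b^2\}&=a^2-2b^2+2k_\parallel^2-2k_\parallel\tau+2\bk\cdot\bb,\nonumber\\
\{w^2\}&=a^2+b^2-2\bk\cdot\bw,\nonumber\\
\{u^2\}&=(\bw_\perp-\bb)^2+2u(\tau-u-k_\parallel),\nonumber\\
\{u\tau\}&=(\bw_\perp-\bb)\cdot(\bb-\bk_\perp)+2k_\parallel u-2u\tau+\tau^2-k_\parallel\tau .\label{table}
\end{align}

We next remove total divergences. The determinant $D=X_1Y_2-X_2Y_1$ equals $\frac12\nabla\cdot[S\bl-(\bl\cdot\nabla)\bl]$. One has $a^2=S^2+\tau^2-2D$, and $\bl\cdot\nabla\times\mathbf v_s=D$ by the Mermin-Ho relation \cite{MH}. Hence $\bw\cdot\nabla\times\bl=\nabla\cdot(\bl\times\bw)+D-2\bOm\cdot\bl$. The $C$ term of $f$ thus acts as a potential $-2C\bOm\cdot\bl$, and contributes $4C\bOm\cdot\bl$ to $\{2f\}$. Since $\bk\cdot\nabla\times\bl$ is also a divergence,
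\begin{equation}
\av{a^2}=\av{S^2+\tau^2},\qquad \av{\bw\cdot\bb}=-\av{u\tau+2\bOm\cdot\bl},\qquad \av{\bk\cdot\bb}=-\av{k_\parallel\tau}.\label{null}
\end{equation}
Inserting eqs.~(\ref{table}) and (\ref{null}) in eq.~(\ref{f}), we find that $\av{\{f\}}$ is exactly the left-hand side of eq.~(\ref{crit}).

Finally, cut off each field (\ref{trial}) in a layer of fixed thickness at the surface of a cube of side $L$. Stability makes each of the six second variations nonnegative. The layer and the divergences contribute $O(L^2)$ to their sum. Dividing by $L^3$ and letting $L\to\infty$ proves eq.~(\ref{crit}). For a finite cube inside a vessel the inequality holds up to terms of order $1/L$.

Close to $T_c$ the same calculation bounds the mean square of the counterflow. The weak-coupling coefficients there are $\rho_\perp/2=C_0=2K_s=2K_t=2K_b/3=\rho_\parallel$ \cite{VW}. Let $\mathbf v_n=0$, and use the two fields $\bxi=\hat{\mathbf m}$ and $\bxi=\hat{\mathbf n}$, each with weight one. They obey eq.~(\ref{dxi}) everywhere with $\bk=\bw$, and eq.~(\ref{null}) still holds for this $\bk$. Omitting the contribution of $\be=\bl$, we obtain
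\[
\av{\{2f\}}=\av{\Delta_lU}+\rho_\parallel\av{-u^2-2w_\perp^2+2u\tau-\tfrac12b^2+\tfrac52S^2+\tfrac12\tau^2}.
\]
Since $\av{u\tau}=-\av{\bw\cdot\bb}$, every stable texture satisfies
\begin{equation}
\av{u^2+2(\bw_\perp+\tfrac12\bb)^2}\le\frac{\av{\Delta_lU}}{\rho_\parallel}+\tfrac12\av{5S^2+\tau^2}.\label{GL}
\end{equation}
For uniform $\bd$ the first term on the right is at most $2g_d/\rho_\parallel$. This is the square of the threshold velocity given by eq.~(\ref{crit}) for the uniform state. The bend does not appear on the right. Thus the Maxwell part of the hypermagnetic field, however strong, cannot by itself hold a supercritical chemical potential.

\medskip
\noindent (ii) We turn to low temperatures, where the analogy with particle physics applies, and set $\bOm=0$. Let $\theta=T/\Delta_0\ll1$ and $\Lambda=\ln(1/\theta)$, with $\Delta_0$ the gap amplitude. Define
\[
K_t'=K_t-(C_0-C)^2/\rho_\parallel,\qquad K_b'=K_b-C^2/\rho_\perp .
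\]
We use the following properties of the weak-coupling coefficients \cite{Cross,VW}:
\begin{equation}
\rho_{n\parallel}\asymp\rho\theta^2,\quad \rho_{n\perp}\asymp\rho\theta^4,\quad K_b\asymp\rho\Lambda,\quad C_0=\rho_\parallel,\quad C\to\frac\rho2,\quad K_s\to\frac{\rho m}{4m^*},\quad K_t'\to\frac{\rho m}{6m^*},\quad K_5,K_6\asymp\rho .\label{coef}
\end{equation}
Here $m^*$ is the effective mass, and $\asymp$ means that the ratio of the two sides lies between positive constants. Below, $c$ denotes constants that do not depend on $\theta$, the velocity, the field or the texture.

The mass of the hyperphoton and the corresponding threshold velocity are defined by
\begin{equation}
M^2=\min(g_d,\,g_hH^2),\qquad w_c=\frac{2M\sqrt{K_b}}{3\rho}.\label{wc}
\end{equation}
We also allow the model with an isotropic mass, in which $\bd$ is pinned along the initial flow and $M^2=g_d$.

Let the liquid start from the uniform state with $\bl\parallel\bd\parallel\bw$, $\mathbf H\perp\bd$ and counterflow $w_0$. Its charge is $P_0=\rho_{n\parallel}w_0$ and its fermionic energy is $\epsilon_R^0=\rho_{n\parallel}w_0^2/2$. Let it relax at fixed temperature and total momentum. Our second result is that, for sufficiently small $\theta$, \emph{every stable texture whose free energy does not exceed the initial one satisfies}
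\begin{equation}
\frac{|\mathbf P|^2}{P_0^2}\le\left(1+\frac c\Lambda\right)\frac{w_c^2}{w_0^2}+c\,\theta\Lambda .\label{main}
\end{equation}
\emph{If $M=0$, as in zero field, then}
\begin{equation}
\frac{|\mathbf P|}{P_0}\le c\,\theta^{2/3}\Lambda^{5/6},\qquad \frac{\epsilon_R}{\epsilon_R^0}\le c\,\theta^{2/3}\Lambda^{4/3}.\label{massless}
\end{equation}
Nothing is assumed about the dynamics except that it does not raise the free energy.

We first show why the smaller of the two masses in eq.~(\ref{wc}) may be used. Keeping $\bd$ fixed gives $g_d$, by eq.~(\ref{lapU}). Alternatively we may rotate $\bd$ together with the triad, which leaves the dipole energy unchanged. Under a rotation at unit rate, $\bd\cdot\mathbf H=A+B\cos(\lambda-\lambda_0)$ with $|A|+|B|\le H$. The second derivative of $(\bd\cdot\mathbf H)^2/2$ is then at most $B^2+|AB|\le H^2$, so the Zeeman term contributes at most $g_hH^2$ to $\{f\}$. The $\lambda^2$ coefficient of the spin gradient energy is at most $c\rho[|\nabla\bxi|^2+\xi^2(|\nabla\bl|^2+|\nabla\bd|^2)]$, and $|\nabla\bxi|\le c(k+|\nabla\bl|)$. With the better of the two choices, eq.~(\ref{crit}) therefore takes the form
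\begin{equation}
\av{\bar Kk^2-\bk\cdot\bPi+\Me}\ge0,\qquad \bar K=K_b+c\rho,\label{critlow}
\end{equation}
where from now on $\frac12\Delta_lU$ in eq.~(\ref{Me}) is replaced by $M^2+c\rho(|\nabla\bl|^2+|\nabla\bd|^2)$.

Put $G^2=\|\nabla\bl\|^2+\|\nabla\bd\|^2$. Equations (\ref{Pi}), (\ref{Me}) and (\ref{coef}) give
\begin{align}
\av\Me&\le M^2-\tfrac12\rho_0\|\bw_\perp\|^2+c\rho\left(\theta^2\|u\|^2+G\|u\|+\Lambda G^2\right),\label{A}\\
\|\bPi-3\rho u\bl\|&\le c\rho\left(\theta^2\|\bw\|+\Lambda G\right).\label{B}
\end{align}
The leading part of $\bPi$ is thus proportional to the quasiparticle momentum (\ref{P}). Minimizing eq.~(\ref{critlow}) over $\bk$, we get
\begin{equation}
\frac{|\mathbf P|}{\rho_{n\parallel}}\le\frac{2}{3\rho}\sqrt{\bar K\av\Me}+c\left(\theta^2\|\bw\|+\Lambda G\right).\label{C}
\end{equation}
Suppose that $\|u\|\le cw_0$ and $\|\bw_\perp\|\le cw_0/\theta$, so that $|\mathbf P|\le cP_0$. For nonnegative numbers, $p\le p_1+p_2$ implies $p^2\le p_1^2+2pp_2$. Equations (\ref{A}) and (\ref{C}) then give
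\begin{equation}
\frac{|\mathbf P|^2}{P_0^2}\le\frac{\bar K}{K_b}\frac{w_c^2}{w_0^2}+c\left(\theta+\frac G{k_0}+\frac{G^2}{k_0^2}\right),\qquad k_0=\frac{3\rho w_0}{2K_b}\asymp\frac{w_0}\Lambda .\label{general}
\end{equation}
The scale $k_0$ is the wave number of the helical instability. An excess charge comparable to $P_0$ can therefore be held only by a texture whose root-mean-square gradient is at least of order $k_0$.

It remains to show that the liquid lacks the energy for such a texture. The momentum density in the frame of the normal component is $\bj=\partial f/\partial\bw$, with
\[
j_\parallel=\rho_\parallel u+(C-C_0)\tau,\qquad \bj_\perp=\rho_\perp\bw_\perp+C\bb .
\]
In the frame of zero total momentum $\rho\mathbf v_n=-\av\bj$. By Galilean invariance the free energy per unit volume is $F=\av f+\mathbf v_n\cdot\av\bj+\rho v_n^2/2=\av f-|\av\bj|^2/2\rho$. A localized perturbation changes $\mathbf v_n$ only by an amount inversely proportional to the volume, so the definition of stability is unaffected. Completing the squares in eq.~(\ref{f}), we find
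\begin{equation}
2F=\av{\frac{\rho_{n\parallel}}{\rho\rho_\parallel}j_\parallel^2+\frac{\rho_{n\perp}}{\rho\rho_\perp}j_\perp^2+\frac{|\bj-\av\bj|^2}{\rho}+K_sS^2+K_t'\tau^2+K_b'b^2+2U}\le\frac{\rho_{n\parallel}\rho_\parallel}{\rho}w_0^2 ,\label{F}
\end{equation}
where the right-hand side is the initial value. Every term in the average is nonnegative, and $\av{|\nabla\bl|^2}=\av{S^2+\tau^2+b^2}$. Hence
\begin{equation}
G\le c\theta w_0,\qquad \|\bj-\av\bj\|\le c\rho\theta w_0,\qquad \|u\|\le cw_0,\qquad \|\bw_\perp\|\le cw_0/\theta .\label{apriori}
\end{equation}
Equation (\ref{general}) now applies with $G/k_0\le c\theta\Lambda$, and eq.~(\ref{main}) is proved. Physically, the only energy available is that of the thermal fermions, which vanishes as $T^2$, while the stiffness of the vacuum does not vanish.

A small net charge could still conceal regions of large and opposite charge. To exclude this when $M=0$, we let the wave vector follow the texture, using Gaussian wave packets as in \cite{CF}. Let $\bq(\mathbf r)$ be a bounded vector field with bounded gradient. Multiply the fields (\ref{trial}) by
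\[
\chi=(2\pi\delta^2)^{-3/4}\exp[-|\bk-\bq(\mathbf r)|^2/4\delta^2],
\]
and integrate the second variations over $\bk$. We have
\[
\int\chi^2d^3k=1,\qquad \int\chi\nabla\chi\,d^3k=0,\qquad \int k_j\chi\,\partial_i\chi\,d^3k=\tfrac12\partial_iq_j,\qquad \int|\nabla\chi|^2d^3k=\frac{|\nabla\bq|^2}{4\delta^2}.
\]
The terms without $\nabla\chi$ reproduce eq.~(\ref{table}) at $\bk=\bq$, with an error $O(\bar K\delta^2)$ in $\{f\}$. After the sum over the six fields, the terms linear in $\nabla\chi$ are $\chi\nabla\chi$ times a polynomial of first degree in $\bk$, and the constant part of this polynomial integrates to zero. Its linear part and the terms quadratic in $\nabla\chi$ arise from products of two gradients of the perturbation, so their coefficients are $O(\bar K)$. The spin gradient energy is bounded as before. In eq.~(\ref{null}) the last identity acquires the error $\langle\bq\cdot\nabla\times\bl\rangle=\langle\bl\cdot\nabla\times\bq\rangle$. The total error is therefore at most $c\bar K(\delta^2+\|\nabla\bq\|+\|\nabla\bq\|^2/\delta^2)$. Optimizing $\delta$ gives
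\begin{equation}
\av{\bar Kq^2-\bq\cdot\bPi+\Me}\ge-c\bar K\|\nabla\bq\| .\label{local}
\end{equation}

Now put $M=0$, $x=\|u\|/w_0\le c$ and $y=\|\bw_\perp\|/w_0$. Equation (\ref{critlow}) at $\bk=0$, together with eqs.~(\ref{A}) and (\ref{apriori}) and $\rho_0\asymp\rho\theta^2$, gives
\begin{equation}
0\le\av\Me\le c\rho w_0^2(\theta x+\theta^2\Lambda),\qquad y^2\le c(x/\theta+\Lambda).\label{y}
\end{equation}
In eq.~(\ref{local}) choose $\bq=(3\rho/2\bar K)\,\bar u\,\bl$, where $\bar u=\bl\cdot\av\bj/\rho$. Then
\[
\bar Kq^2-3\rho u\,\bq\cdot\bl=\frac{9\rho^2}{4\bar K}\left[(\bar u-u)^2-u^2\right].
\]
By eq.~(\ref{apriori}), $\|\bar u-u\|\le c\theta w_0$. By eq.~(\ref{B}), the rest of $\av{\bq\cdot\bPi}$ is at most $c\rho w_0^2\theta(x+\theta)$ in magnitude. Also $\bar K\|\nabla\bq\|\le c|\av\bj|\,G\le c\rho w_0^2\theta(x+y+\theta)$. Equations (\ref{local}) and (\ref{y}) therefore yield
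\[
x^2\le c\,\theta\Lambda(x+y+\theta\Lambda)\le c\Lambda\left(\sqrt{\theta x}+\theta\sqrt\Lambda\right).
\]
It follows that $x\le c(\theta\Lambda^2)^{1/3}$. Since $\epsilon_R/\epsilon_R^0=x^2$, this is the second bound in eq.~(\ref{massless}). The first follows from eqs.~(\ref{C}) and (\ref{y}), which give $|\mathbf P|/P_0\le c(\sqrt{\theta\Lambda x}+\theta\Lambda)$.

For an isotropic mass the leading term of eq.~(\ref{main}) cannot be lowered. To see this, take a uniform state with $\bl=\bd=\hat{\mathbf z}$ and $\bw=w\hat{\mathbf z}$, and apply an arbitrary tilt $\lambda\bxi(\mathbf r)$ and phase change $\lambda\phi(\mathbf r)$. The coefficient of $\lambda^2$ in $2f$ is
\begin{align*}
&\rho_\parallel(\partial_z\phi)^2+2(C-C_0)\,\partial_z\phi\,(\nabla\times\bxi)_z+K_t(\nabla\times\bxi)_z^2+\rho_\perp|\nabla_\perp\phi|^2+2\nabla_\perp\phi\cdot(C\nabla\times\bxi-\rho_0w\bxi)\\
&\qquad+K_s(\nabla\cdot\bxi)^2+K_b|\partial_z\bxi|^2-(\rho_\parallel+2C_0)w\,\bxi\cdot\nabla\times\bxi+(M^2+\rho_0w^2)\xi^2 .
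\end{align*}
Minimizing pointwise over $\nabla\phi$ and using $|(\nabla\times\bxi)_\perp|=|\partial_z\bxi|$, we bound this from below by
\[
K_b'|\partial_z\bxi|^2-3\rho w|\bxi||\partial_z\bxi|+M^2\xi^2 .
\]
The state is thus stable at $w=w_c\sqrt{K_b'/K_b}=w_c[1-O(1/\Lambda)]$. If $w_0>w_c$, it has less free energy than the initial state and retains the fraction $w/w_0$ of the charge. When $\bd$ is free the mass is anisotropic, and $w_c$ is only an upper estimate of the threshold.

The cryostat of \cite{KVV,Ruutu} differs from the cosmological setting in that its walls hold the normal component. The available energy is then that of the superflow, and eq.~(\ref{F}) does not apply. The stability conditions (\ref{crit}), (\ref{GL}) and (\ref{general}) do not use that equation and remain valid for a clamped normal component, but we do not claim complete conversion in that case. Equations (\ref{main}) and (\ref{massless}) are asymptotic results of the London theory, which requires $|\mu_R|\ll T$ and excludes singular cores. Their constants are independent of $w_0$, so in weak fields the velocity can be taken small enough for this theory to hold. They restrict the possible final states and do not determine the time needed to reach one, or how much texture survives once it has transferred the momentum to the superfluid.

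The correspondence found in \cite{KVV} thus extends from the onset of the instability to the fate of the fermionic charge. The anomalous term that destabilizes the uniform counterflow acts on every texture, at any amplitude. In the relativistic limit of a momentum-conserving liquid it leaves no stable state until the charge in excess of the threshold has been given up to the vacuum, as in the scenario of Joyce and Shaposhnikov.

\end{document}
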